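\documentclass{aptpub}

\shorttitle{Perfect Simulation of Reflected Brownian Motion}
\newtheorem{algorithm}{Algorithm}
\newcommand{\Expect}[1]{\operatorname{\mathbb{E}}\left[#1\right]}
\newcommand{\Prob}[1]{\operatorname{\mathbb{P}}\left[#1\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\hu}{\widehat{u}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\hZ}{\widehat{Z}}

\begin{document}

\title{Perfect Simulation of Reflected Brownian Motion in the Orthant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe a perfect simulation algorithm, with finite mean run-time, for the equilibrium distribution of reflected Brownian motion in the orthant. This process is the heavy traffic limit of open queueing networks. The algorithm allows any non-singular covariance and any reflection matrix of generalized Harrison--Reiman type, and also yields exact draws of the process at a fixed time. If the parameters are bounded then the mean run-time is polynomial in the dimension.

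Blanchet and Chen (2015) showed how to approximate a draw from equilibrium with guaranteed error. Blanchet and Murthy (2018) obtained exact draws at a fixed time, but with infinite mean run-time. The obstacle is that exactness requires accuracy \(\eps\) with probability of order \(\eps\), while resolving the driving path to that accuracy costs order \(\eps^{-2}\). We refine the path only where the process may be switching from one face of the orthant to another. Such switches are shown to be sparse on the scale of boundary local time, and this reduces the cost to order \(\eps^{-1+\kappa}\), for some \(\kappa>0\) not depending on dimension. A multishift coupling then removes the remaining error.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Loynes \cite{Loynes} constructed the equilibrium of a queue by starting it in the remote past. Coupling from the Past (CFTP) \cite{ProppWilson} and its dominated variant \cite{KendallMoeller} turn such constructions into algorithms, by detecting when the remote past has ceased to matter. Sigman \cite{Sigman} applied dominated CFTP to super-stable \(M/G/c\) queues. Connor and Kendall \cite{ConnorKendall} treated all stable \(M/G/c\) queues, with finite mean run-time under a second moment condition, and asked about renewal input and about networks. Renewal input was dealt with in \cite{BlanchetDongPei,BlanchetPeiSigman}, and a class of generalized Jackson networks in \cite{BlanchetChen-2019}.

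Networks are of most interest when heavily loaded. In that regime a network of \(d\) stations is described by reflected Brownian motion (RBM) in the \(d\)-dimensional orthant \cite{HarrisonReiman,Reiman}, and its equilibrium by that of the RBM \cite{GamarnikZeevi}. This equilibrium is known explicitly only in special cases, such as the product form of \cite{HarrisonWilliams}. It is therefore a natural target for perfect simulation. However the usual mechanism is missing: under oblique reflection with feedback, copies of RBM driven by the same noise draw together, but need not ever coalesce. Moreover the driving path is an infinite object, even over a bounded interval.

In one dimension exact methods are available \cite{AsmussenGlynnPitman,MousaviGlynn}. In higher dimensions Blanchet and Chen \cite{BlanchetChen-2015} combined dominated CFTP with wavelet approximation, producing a vector which is certain to lie within \(\eps\) of a draw from equilibrium. Multilevel methods \cite{BlanchetChenSiGlynn} estimate equilibrium expectations efficiently for large \(d\), but do not produce exact draws. Blanchet and Murthy \cite{BlanchetMurthy} gave an exact sampler for multidimensional RBM at a fixed time. Their algorithm terminates almost surely, but has infinite mean run-time. The reason is easily seen. An exact sampler built from approximations has to make a discrete decision, which is still in doubt at accuracy \(\eps\) with probability of order \(\eps\). A uniform approximation to the Brownian path costs order \(\eps^{-2}\), and so the mean diverges. To our knowledge no exact sampler with finite mean run-time has been given for general RBM, either at a fixed time or in equilibrium.

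In this paper we construct such a sampler for both problems (Theorem \ref{thm:main}). It covers all reflection matrices \(I-P\) for which \(|P|\) has spectral radius less than one, and so includes the limits of generalized Jackson networks. Under bounds on the parameters, its mean run-time is polynomial in \(d\). The strategy is as follows.
\begin{enumerate}
\item Read backwards in time, the state of RBM solves a system of nested maximization problems, one for each face of the orthant.
\item The only times which matter are those at which the process leaves one face and visits another before returning. All other parts of the path can be discarded at coarse resolution.
\item At spatial scale \(\eps\) the process makes order \(\eps^{-1}\) visits to the boundary, but only order \(\eps^{-1+\kappa}\) switches between faces. So accuracy \(\eps\) can be had at cost \(\eps^{-1+\kappa}\), up to logarithmic factors.
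\item The final state contains a uniformly distributed component, which can be used to round off the approximation error exactly.
\end{enumerate}

Several ingredients come from earlier work. Guaranteed bounds on a Brownian path, obtained by locating the few large wavelet coefficients in advance, are due to \cite{BlanchetChen-2015}; see \cite{BeskosPeluchettiRoberts} for another approach. Contraction of RBM after each tour of the faces is used in \cite{BlanchetChen-2020}. The idea of exploiting a final interval free of reflection appears in \cite{BlanchetMurthy}, and the rounding device is Wilson's multishift coupler \cite{Wilson}. Adaptive searches for the maximum of a single Brownian path are studied in \cite{Calvin,GrillValkoMunos}. Reiman and Williams \cite{ReimanWilliams} proved that the boundary local times do not charge the intersection of two faces, and our bound on switches may be viewed as a quantitative form of this fact. The new contributions are that bound, the pruning algorithm which exploits it, and the resulting finite mean run-time.

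Section \ref{sec:reverse} sets up the reverse-time description and states the main theorem. Section \ref{sec:switch} proves the bound on switches (Theorem \ref{thm:switch}). Section \ref{sec:prune} describes the approximation (Algorithm \ref{alg:1}), and Section \ref{sec:perfect} converts it into an exact sampler (Algorithm \ref{alg:2}). Run-times are bounded in Section \ref{sec:runtime}, and Section \ref{sec:conclusion} lists some open questions.

\section{Reflected Brownian motion in reverse time}\label{sec:reverse}

Fix \(d\geq2\). We write \(\|\cdot\|\) for the maximum norm on vectors and for the corresponding norm on matrices. Inequalities between vectors hold coordinate by coordinate, and \(|P|\) is the matrix of absolute values of the entries of \(P\).

Let \(X\) be Brownian motion with drift \(\mu\) and non-singular covariance \(\Sigma=AA^{\top}\). Let \(R=I-P\), where \(P\) has zero diagonal and \(|P|\) has spectral radius less than one. After dividing the coordinates by the entries of \((I-|P|)^{-1}\mathbf 1\), we may suppose that \(\|P\|\leq q\) for some \(q\in(0,1)\). The RBM started from \(z\geq0\) is
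\[
Z(t)\quad=\quad z+X(t)-X(0)+RL(t)\quad\geq\quad0\,.
\]
Here \(L\) is continuous and non-decreasing, \(L(0)=0\), and the local time \(L_i\) increases only when \(Z_i=0\). Equivalently
\begin{equation}\label{eq:skorokhod}
L_i(t)\quad=\quad\max_{0\leq s\leq t}\big(PL(s)-z-X(s)+X(0)\big)_i^{+}\,.
\end{equation}
The right-hand side is a contraction in \(L\), so there is a unique solution, and \(Z\) is strong Markov \cite{HarrisonReiman}.

We use two consequences of \eqref{eq:skorokhod}. First, changing the path \(z+X-X(0)\) by at most \(e\) changes \(L\) by at most \(e/(1-q)\). Second, suppose that during some interval each \(X_k\) falls at most \(o_k\) below its initial value. Then the increment \(\Delta L\) over that interval satisfies
\begin{equation}\label{eq:push}
\Delta L\;\leq\; o+|P|\Delta L\,,\qquad\text{and hence}\qquad \Delta L\;\leq\;(I-|P|)^{-1}o\,.
\end{equation}

Now start \(Z\) from \(z\) at time \(-T\), and look back from time \(0\). For \(0\leq s\leq T\) set
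\[
x(s)=X(0)-X(-s)=\mu s+AW(s)\,,\qquad u(s)=R^{-1}\big(Z(-s)+x(s)\big)\,,\qquad f=x+Pu\,,
\]
where \(W\) is a standard Brownian motion. Then \(u(s)-u(T)\) is the local time accumulated by time \(-s\), so \(u\) is non-increasing. Also \(Z(-s)=u(s)-f(s)\) and \(Z(0)=Ru(0)\). Equation \eqref{eq:skorokhod} becomes
\begin{equation}\label{eq:backward}
u_i(t)\;=\;\max\Big\{u_i(T),\ \max_{t\leq s\leq T}f_i(s)\Big\}\,,\qquad u(T)=R^{-1}\big(z+x(T)\big)\,.
\end{equation}
By \eqref{eq:push}, if the coordinates of \(x\) oscillate by at most \(e\) over an interval, then those of \(u\) and \(f\) oscillate by at most \(e/(1-q)\), and those of \(Z\) by at most \(2e/(1-q)\).

Put \(\theta=-R^{-1}\mu\). The stability condition for RBM is \(\theta>0\) \cite{HarrisonWilliams,BudhirajaDupuis}. We need a version of Loynes' construction with an explicit error bound.

\begin{lem}\label{lem:forget}
Suppose that \(\theta_*=\min_i\theta_i>0\), and that \(\|x(s)-\mu s\|\leq B(1+s)^{2/3}\) for all \(s\geq0\). Let \(T\geq\big(B/((1-q)\theta_*)\big)^3\) and \(g=B(1+T)^{2/3}/(1-q)\). Then copies of RBM started from the origin at times \(-T\) and \(-T'\leq-T\) differ at time \(0\) by at most
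\begin{equation}\label{eq:forget}
4g\,q^{\lfloor T\theta_*/(3g)\rfloor}\,.
\end{equation}
The same holds if the second copy starts from any fixed \(z\), once \(T'\) is large enough.
\end{lem}

\begin{proof}
Write \(w(s)=x(s)-\mu s\) and \(g(s)=g+\theta_*(s-T)^+\). The condition on \(T\) ensures that \(\|w(s)\|\leq(1-q)g(s)\) for all \(s\). For the copy started at \(-T'\), put \(v(s)=u(s)+\theta s\). Then \eqref{eq:backward} reads
\[
v_i(t)\;=\;\max\Big\{v_i(T')-\theta_i(T'-t),\ \max_{t\leq s\leq T'}\big[w_i(s)+(Pv(s))_i-\theta_i(s-t)\big]\Big\}\,.
\]
The terminal value \(v(T')=R^{-1}(z+w(T'))\) has norm at most \(g(T')\), if \(z=0\) or if \(T'\) is large. The right-hand side then preserves the set of functions with \(\|v(s)\|\leq g(s)\) for all \(s\). Indeed the upper bound holds because \(g(s)-\theta_i(s-t)\leq g(t)\), and the lower bound follows by taking \(s=t\). So the fixed point lies in this set.

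Thus \(\|u(s)+\theta s\|\leq g\) on \([0,T]\), for both copies. Put \(\ell=3g/\theta_*\). If \(t+\ell\leq T\) then \(u_i(t)>u_i(t+\ell)\), and so \(u_i(t)\) is the maximum of \(f_i\) over \([t,t+\ell]\). The two solutions \(u,u'\) therefore satisfy
\[
\|u(t)-u'(t)\|\quad\leq\quad q\max_{t\leq s\leq t+\ell}\|u(s)-u'(s)\|\,.
\]
Iterate this \(\lfloor T/\ell\rfloor\) times, starting from the bound \(2g\), and use \(\|R\|\leq2\).
\end{proof}

Almost surely the hypothesis on \(x\) holds for some \(B\), and \eqref{eq:forget} tends to zero as \(T\to\infty\). So if \(\theta>0\) then RBM started further and further back converges to a stationary RBM, whatever the initial state. Its value at any time is a function of the earlier increments of \(X\), and its marginal law \(\pi\) is the unique equilibrium.

As is usual in perfect simulation, we count one operation for each uniform random draw, and for each arithmetic operation, comparison, integer part or elementary function of real numbers.

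\begin{thm}\label{thm:main}
Let \(\Gamma\) be an upper bound for \(1/(1-q)\), for \(\|\mu\|\), and for the diagonal entries of \(\Sigma\) and \(\Sigma^{-1}\).
\begin{enumerate}
\item[(a)] If \(\theta_i\geq1/\Gamma\) for all \(i\), then Algorithm \ref{alg:2} returns an exact draw from \(\pi\).
\item[(b)] If \(\|z\|\leq\Gamma\), then Algorithm \ref{alg:2} returns an exact draw of RBM at time \(1\), started from \(z\). No stability is required.
\end{enumerate}
In both cases the mean number of operations is at most \(Cd^{\gamma}\), where \(\gamma\) is an absolute constant and \(C\) depends only on \(\Gamma\).
\end{thm}

Every stable RBM in our class satisfies (a) for some \(\Gamma\), and Brownian scaling reduces any fixed time to (b). From now on \(C\) denotes a constant depending only on \(\Gamma\), \(C_\beta\) one which may also depend on a moment order \(\beta\), and \(\gamma\) an absolute constant. All of these may change from line to line. We write \(\|\cdot\|_\beta\) for the \(L^\beta\) norm of a random variable.

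\section{Switching between faces}\label{sec:switch}

In this section time runs forwards from \(0\). We first show that, from any state near face \(i\), there is a definite chance of accumulating local time on that face while keeping clear of face \(j\).

\begin{lem}\label{lem:local}
There are \(p,\alpha\in(0,1/2]\), depending only on \(\Gamma\), with the following property. Let \(0<r\leq1\), \(t_r=\alpha r^2\) and \(i\neq j\), and start \(Z\) from any state with \(Z_i(0)\leq r\). Then with probability at least \(p\),
\begin{equation}\label{eq:local}
L_i(t_r)<r\,,\qquad L_i(2t_r)>2r\,,\qquad Z_j>r\ \text{ throughout }[t_r,2t_r]\,.
\end{equation}
\end{lem}

\begin{proof}
Let \(o_k=\max_{t\leq2t_r}|X_k(t)-X_k(0)|\) and \(\nu=(I-|P|)^{-1}o\), so that \(\nu=o+|P|\nu\). Since \(\Expect{\nu_k}\leq C\sqrt\alpha\,r\), we can fix \(\alpha\) so that the event \(\{\nu_i<r,\ \nu_j<r\}\) has probability at least \(1/2\).

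Drive the RBM by \(X+\psi\) instead of \(X\), where \(\psi\) is the following deterministic path. Over \([0,t_r]\) the coordinate \(\psi_j\) rises linearly from \(0\) to \((2+6/(1-q))r\), and then stays there. Over \([t_r,2t_r]\) the coordinate \(\psi_i\) falls linearly from \(0\) to \(-6r\). Otherwise \(\psi\) is zero. We claim that \eqref{eq:local} then holds on the event above.

By \eqref{eq:push} we have \(L(t_r)\leq\nu\), which gives the first assertion. Similarly \(L(2t_r)\leq\nu+6r\mathbf 1/(1-q)\). Hence on \([t_r,2t_r]\),
\[
Z_j\quad\geq\quad\psi_j-o_j-(|P|L)_j\quad\geq\quad\psi_j-\nu_j-\frac{6rq}{1-q}\quad>\quad r\,.
\]
For the second assertion, evaluate \(L\) at \(2t_r\). For \(k\neq i\) we have \(L_k\leq o_k+(|P|L)_k\). It follows that \(L\leq\nu+L_i\mathbf 1\): if \(m=\max_k(L_k-\nu_k-L_i)\) were positive then it would be attained at some \(k\neq i\), giving \(m\leq qm\). Therefore
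\[
0\;\leq\; Z_i(2t_r)\;\leq\; r+o_i-6r+L_i+(|P|L)_i\;\leq\;-5r+\nu_i+(1+q)L_i\,,
\]
and so \(L_i>2r\).

Finally, \(\int\dot\psi^{\top}\Sigma^{-1}\dot\psi\,\mathrm{d}t\leq Cr^2/t_r\leq C\). By the Cameron--Martin formula and the Cauchy--Schwarz inequality, an event of probability at least \(1/2\) for \(X+\psi\) has probability at least \(e^{-C}/4\) for \(X\).
\end{proof}

\begin{lem}\label{lem:face}
We have \(\Prob{Z_i(t)\leq r}\leq Cr\) for all \(r>0\), if \(Z\) is stationary, or if \(\|Z(0)\|\leq\Gamma\) and \(3/4\leq t\leq1\).
\end{lem}

\begin{proof}
We may take \(r\leq1\). By Lemma \ref{lem:local},
\[
2pr\,\Prob{Z_i(t)\leq r}\quad\leq\quad\Expect{L_i(t+r^2)-L_i(t)}\,.
\]
So it suffices to show that \(\Expect{L_i(t)}\) is Lipschitz in \(t\), with constant \(C\). In the stationary case the increments of \(Z\) are integrable, and hence have mean zero, so that \(\Expect{L(t)}=\theta t\). In the other case, display the dependence on the initial state and drift. By scaling, \(L^{z,\mu}(t)\) has the law of \(\sqrt t\,L^{z/\sqrt t,\,\sqrt t\mu}(1)\). Now \(L^{z,\mu}(1)\) is Lipschitz in \((z,\mu)\), and its coordinates have mean at most \(C\) by \eqref{eq:push}. This gives the required bound on \([3/4,2]\).
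\end{proof}

We can now count switches. Fix \(r>0\), and divide the range of \(L_i\) into \emph{bands} \([lr,(l+1)r)\), for \(l=0,1,\dots\). Call a band \emph{\(j\)-marked} if \(Z_j\leq r\) at some time when \(L_i\) lies in it. There are about \(1/r\) bands per unit of local time, and the next result shows that the proportion marked decays as a power of \(r\).

\begin{thm}\label{thm:switch}
Define \(\kappa\in(0,1)\) by \(3^\kappa=1+p\). Let \(i\neq j\), \(0<r\leq1/2\) and \(\Lambda\geq1\), and let \(M_{ij}\) be the number of \(j\)-marked bands of \(L_i\) with \(l\leq\lceil\Lambda/r\rceil\). For every initial state and every \(\beta\geq1\),
\[
\|M_{ij}\|_\beta\quad\leq\quad C_\beta\,\Lambda\,r^{\kappa-1}\,.
\]
\end{thm}

\begin{proof}
Let \(\sigma(\ell)=\inf\{t\geq0:L_i(t)\geq\ell\}\). Let \(E_r(\ell)\) be the event that \(\sigma(\ell)<\infty\) and that \(Z_j\leq r\) at some time in \([\sigma(\ell-r),\sigma(\ell)]\). These events increase with \(r\). Put
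\[
\Phi(r)\quad=\quad\int_0^{3\Lambda}\Prob{E_r(\ell)}\,\mathrm{d}\ell\,.
\]

Let \(r\leq1\) and \(\ell>0\). The event \(E_r(\ell)\) is determined by time \(\sigma(\ell)\), when \(Z_i=0\). Suppose that it occurs, and that \eqref{eq:local} holds for the process restarted at \(\sigma(\ell)\). Then \(\sigma(\ell+2r)\) is finite, and \(Z_j>r\) throughout \([\sigma(\ell+r),\sigma(\ell+2r)]\). So \(E_r(\ell+2r)\) fails, whereas \(E_{3r}(\ell+2r)\) occurs. By the strong Markov property,
\[
p\,\Prob{E_r(\ell)}\quad\leq\quad\Prob{E_{3r}(\ell+2r)}-\Prob{E_r(\ell+2r)}\,.
\]
Integration over \(\ell\) gives \(p\,\Phi(r)\leq\Phi(3r)-\Phi(r)+2r\), that is,
\[
\Phi(r)\quad\leq\quad\frac{\Phi(3r)+2r}{1+p}\,.
\]
Iterate until the argument exceeds \(1\), and then use \(\Phi\leq3\Lambda\). Since \(1+p\leq3/2\), we obtain \(\Phi(r)\leq C\Lambda r^\kappa\).

If band \(l\) is marked and \(\sigma((l+2)r)<\infty\), then \(E_{2r}(\ell)\) occurs for every \(\ell\) between \((l+1)r\) and \((l+2)r\). At most three marked bands fail the finiteness condition. Hence
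\[
\Expect{M_{ij}}\quad\leq\quad3+\Phi(2r)/r\quad\leq\quad C\Lambda r^{\kappa-1}\,.
\]

Call the last bound \(\overline m\), and note that it holds for every initial state. Restart the process when \(L_i\) leaves the \(k^\text{th}\) marked band. Markov's inequality shows that \(\Prob{M_{ij}\geq k+\lceil2\overline m\rceil\mid M_{ij}\geq k}\leq1/2\). So \(M_{ij}/\overline m\) has an exponential tail, and the moment bounds follow.
\end{proof}

\section{Approximation by pruning}\label{sec:prune}

From now on \(Z\) denotes the target process. In case (a) of Theorem \ref{thm:main} this is the stationary RBM, and in case (b) it is the RBM started from \(z\) at time \(-1\). We seek a draw with the law of \(Z(0)\).

\subsection{Generating the driving path}\label{sec:path}

We build each coordinate of \(W\) independently on the blocks \([2^k,2^{k+1}]\), for \(k\in\mathbb Z\), using the L\'evy--Ciesielski construction. One standard normal coefficient gives the increment over the block, and is said to be of generation \(0\). For each \(b\geq1\), a further \(2^{b-1}\) coefficients of generation \(b\) multiply the usual tent functions.

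Tent coefficients are generated as \(\sqrt{2E}\cos(2\pi U')\). Coefficients of generation \(0\) are generated as
\begin{equation}\label{eq:maxwell}
\chi\,(2U-1)\,,\qquad\text{where }\ \chi^2=2E+2E'\cos^2(2\pi U')\,.
\end{equation}
Here \(E,E'\) are unit Exponential and \(U,U'\) are Uniform\([0,1]\), all independent. Thus \(\chi\) is distributed as the length of a standard normal vector in \(\mathbb R^3\), and \eqref{eq:maxwell} is standard normal by Archimedes' theorem. In both cases the size of the coefficient is bounded in terms of its Exponential variables alone.

Give the Exponential variables of block \(k\) and generation \(b\) the \emph{rank} \(\ell=1+|k|+b\). The number \(n_\ell\) of rank \(\ell\) is at most a constant multiple of \(d2^\ell\). Define \(t_\ell\) by \(e^{-t_\ell}=1-\exp(-2^{-\ell}/n_\ell)\), so that \(t_\ell\leq C(\ell+\log d)\).

The variables which exceed their thresholds \(t_\ell\) can be located in advance. Draw a Poisson\((1)\) number of labels. Send each to rank \(\ell\) with probability \(2^{-\ell}\), and then to a uniformly chosen variable of that rank. The variables are labelled independently, each with probability \(e^{-t_\ell}\). Set each labelled variable to \(t_\ell\) plus a unit Exponential overshoot. Unlabelled variables are drawn when needed, conditioned to lie below \(t_\ell\), and are then stored.

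Let \(\Xi\) be the least positive integer which bounds all the overshoots. Then \(\Xi\) is a function of the Exponential variables only, and \(\Prob{\Xi>\xi}\leq e^{-\xi}\) for integers \(\xi\geq1\).

\begin{lem}\label{lem:modulus}
There is a computable absolute constant \(C_0\) such that, for \(T\geq2\), each coordinate of \(W\) oscillates by at most
\[
C_0\sqrt{h\,\big(|\log h|+\log T+\log d+\Xi\big)}
\]
over any dyadic interval of length \(h\) contained in \([0,T]\).
\end{lem}

\begin{proof}
A coefficient of rank \(\ell\) has absolute value at most \(2\sqrt{t_\ell+\Xi}\). Suppose first that the interval lies in a single block. For each integer \(c\), the basis functions of that block which vary over dyadic intervals of length \(2^ch\) contribute at most a constant multiple of \(\sqrt h\,2^{-|c|/2}\) times their largest coefficient. Their rank is at most a constant multiple of \(|\log h|+\log T+|c|\). Summing over \(c\) gives the bound. The only other dyadic intervals are of the form \([0,h]\), and for these we sum the bounds for the constituent blocks.
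\end{proof}

\subsection{The pruning algorithm}

The approximation is computed in \emph{stages} \(n=1,2,\dots\). Stage \(n\) approximates \(Z(-\delta_n)\), where \(\delta_n=4^{-n}\). We call a quantity \emph{moderate} if it is at most \(C(d+n+\Xi)^\gamma\). Note that \(\|A\|\) and \(\|A^{-1}\|\) are at most \(Cd\).

\begin{algorithm}\label{alg:1}
Given \(n\) and \(\Xi\), proceed as follows.
\begin{enumerate}
\item\label{step:horizon} \emph{Choose a horizon \(T\) and tolerances \(\eps_0,\dots,\eps_n\).}
\item\label{step:cells} \emph{For each face \(i\), let \(\mathcal C_0^i\) consist of all cells of level \(0\).}
\item\label{step:solve} \emph{At level \(m=0,1,\dots,n\), compute an approximate solution \(\hu\) of \eqref{eq:backward} using only the cells in the collections \(\mathcal C_m^i\).}
\item\label{step:prune} \emph{If \(m<n\), discard the cells which cannot matter, subdivide the others to form \(\mathcal C_{m+1}^i\), and go back to Step \ref{step:solve}. If \(m=n\), return \(\hZ_n=R\hu(0)\).}
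\end{enumerate}
\end{algorithm}

In the details which follow we move the time origin to \(-\delta_n\). So \(x(s)\) now stands for \(x(\delta_n+s)-x(\delta_n)\). Its exact value at any multiple of \(\delta_n\) in \([0,T]\) involves only a moderate number of coefficients.

\subsubsection*{Step \ref{step:horizon}: horizon and tolerances.}
In case (b) take \(T=1-\delta_n\), with initial state \(z\). In case (a) take the initial state to be the origin. Lemma \ref{lem:modulus} supplies a moderate \(B\) for use in Lemma \ref{lem:forget}. Let \(T\) be the least power of \(2\) which satisfies the hypothesis of that lemma and makes \eqref{eq:forget} at most \(2^{-n}\). Then \(T\) is moderate. Below, \(u\) and \(f\) refer to the RBM with this horizon and initial state.

Lemma \ref{lem:modulus} also supplies a moderate \(D\geq1\) such that, for \(0\leq m\leq n\), the coordinates of \(X\) oscillate by at most \(D2^{-m}\) over any interval of length \(4^{-m}\) within \(T+1\) of the original time origin. Put
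\[
\eps_m\quad=\quad\frac{2D\,2^{-m}}{(1-q)^2}\,,\qquad\qquad\eta_n\quad=\quad3\eps_n\,.
\]
Over such an interval \(u\) and \(f\) oscillate by at most \((1-q)\eps_m/2\), and the RBM by at most \(\eps_m\). All these quantities are deterministic functions of \(n\) and \(\Xi\).

\subsubsection*{Step \ref{step:cells}: cells.}
The \emph{cells} of level \(m\) are the non-empty sets \([k4^{-m},(k+1)4^{-m})\cap[0,T)\). Write \(G^i\) for the set of left endpoints of the cells in \(\mathcal C_m^i\), and put
\[
H^i\quad=\quad\{0\}\cup\bigcup_{j\neq i}G^j\,.
\]
We shall need \(f_i\) only on \(G^i\). Since \(P\) has zero diagonal, this means that we need \(u_i\) only on \(H^i\).

\subsubsection*{Step \ref{step:solve}: solving on the grid.}
Start from \(\hu\equiv u(T)\), and repeatedly apply the update
\begin{align*}
\hf_i(b)\quad&=\quad x_i(b)+\sum_{j\neq i}P_{ij}\hu_j(b) &&\text{for }b\in G^i\,,\\
\hu_i(a)\quad&=\quad\max\Big\{u_i(T),\ \max_{b\in G^i,\ b\geq a}\hf_i(b)\Big\}&&\text{for }a\in H^i\,.
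\end{align*}
Each update is one sweep through the grid. Perform \(k\) sweeps, where \(k\) is least with \(q^k(T+1)2^m\leq1/2\), and then recompute \(\hf\).

\subsubsection*{Step \ref{step:prune}: pruning.}
Consider a cell of \(\mathcal C_m^i\) with left endpoint \(b\), and let \(a\) be the largest point of \(H^i\) with \(a\leq b\). \emph{Keep} the cell if
\begin{equation}\label{eq:keep}
\hf_i(b)\quad\geq\quad\hu_i(a)-3\eps_m\,.
\end{equation}
Let \(\mathcal C_{m+1}^i\) consist of the level \(m+1\) cells contained in kept cells.

\begin{thm}\label{thm:prune}
The output \(\hZ_n\) is a function of \(\Xi\) and of the increments of \(W\) on \([\delta_n,\infty)\), and
\[
\|\hZ_n-Z(-\delta_n)\|\quad\leq\quad\eta_n\,.
\]
Moreover, suppose that a cell of \(\mathcal C_m^i\) with left endpoint \(b\) is kept, where \(m\geq1\). Put \(r=12\eps_m\) and \(\zeta=u-f\). Then there is \(a\leq b\) such that
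\begin{equation}\label{eq:kept}
\zeta_i(b)\leq r\,,\qquad u_i(a)-u_i(b)\leq r\,,\qquad\text{and either }a=0\text{ or }\zeta_j(a)\leq r\text{ for some }j\neq i\,.
\end{equation}
\end{thm}

\begin{proof}
Recall that \(\zeta\) is the RBM read backwards. Let \(\tau_i(t)\) be the first zero of \(\zeta_i\) in \([t,T)\), if there is one. As \(u_i\) is constant while \(\zeta_i>0\), we have \(u_i(t)=f_i(\tau_i(t))\) if \(\tau_i(t)\) exists, and \(u_i(t)=u_i(T)\) otherwise. We prove the following by induction on \(m\):
\begin{itemize}
\item[(\(*\))] if \(t=0\), or \(t\) lies in a cell of \(\mathcal C_m^j\) with \(j\neq i\), then \(\tau_i(t)\) lies in a cell of \(\mathcal C_m^i\) whenever it exists.
\end{itemize}
This is trivial for \(m=0\). Suppose that it holds at level \(m\).

Let \(a\in H^i\). If \(\tau_i(a)\) exists then the left endpoint of its cell belongs to \(G^i\), and is at least \(a\). So the second line of the update, applied to the true \(f\), gives \(u_i(a)\) with error at most \((1-q)\eps_m/2\). Let \(e\) be the largest value of \(|\hu_i(a)-u_i(a)|\) over all \(i\) and \(a\in H^i\). Then one sweep replaces \(e\) by at most \((1-q)\eps_m/2+qe\). Initially \(e\leq(T+1)\eps_0\). So at the end of Step \ref{step:solve},
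\begin{equation}\label{eq:error}
|\hu_i-u_i|\leq\eps_m\ \text{ on }H^i\,,\qquad|\hf_i-f_i|\leq\eps_m\ \text{ on }G^i\,.
\end{equation}

Now take \(t\) as in (\(*\)), and let \(a'\in H^i\) be the left endpoint of its cell. Let \(b\) be the left endpoint of the cell containing \(\tau_i(t)\), and let \(a\) be as in Step \ref{step:prune}. Then \(a'\leq a\leq b\), and
\[
f_i(b)\;\geq\; f_i(\tau_i(t))-\eps_m/2\;=\;u_i(t)-\eps_m/2\;\geq\; u_i(a')-\eps_m\;\geq\; u_i(a)-\eps_m\,.
\]
With \eqref{eq:error} this gives \eqref{eq:keep}, so the cell is kept. The regions covered by the collections only shrink, and hence (\(*\)) holds at level \(m+1\).

At level \(n\), \eqref{eq:error} shows that \(\|R\hu(0)-Ru(0)\|\leq2\eps_n\). In case (a) the finite horizon adds an error of at most \(2^{-n}\leq\eps_n\). This proves the error bound, and the statement about dependence is clear from the construction.

For a kept cell at any level, \eqref{eq:keep} and \eqref{eq:error} give \(f_i(b)\geq u_i(a)-5\eps_m\). Since \(u_i(a)\geq u_i(b)\geq f_i(b)\), both \(\zeta_i(b)\) and \(u_i(a)-u_i(b)\) are at most \(5\eps_m\). Finally, if \(m\geq1\) and \(a\neq0\), then \(a\) lies in a cell which was kept at level \(m-1\) for some face \(j\neq i\). So \(\zeta_j(a)\leq5\eps_{m-1}+\eps_{m-1}=12\eps_m\).
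\end{proof}

\section{From approximation to perfect simulation}\label{sec:perfect}

We return to the original time origin. Over \([-\delta_n,0]\) both \(X\) and \(Z\) oscillate by at most \(\eta_n\). In particular
\begin{equation}\label{eq:close}
\|\hZ_n-Z(0)\|\quad\leq\quad2\eta_n\,.
\end{equation}
We have not used the increments of \(W\) on \([0,\delta_n]\) in computing \(\hZ_n\), except through \(\Xi\). One of these increments will supply the randomness needed to absorb the error.

\begin{algorithm}\label{alg:2}
\begin{enumerate}
\item\label{step:xi} \emph{Draw \(\Xi\), as in Section \ref{sec:path}.}
\item\label{step:interior} \emph{Run Algorithm \ref{alg:1} for \(n=1,2,\dots\), until the state is known to be clear of the boundary.}
\item\label{step:lattice} \emph{Draw a randomly shifted lattice.}
\item\label{step:round} \emph{Run further stages until the state can be rounded to the lattice, and return the rounded value.}
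\end{enumerate}
\end{algorithm}
All stages use the same realization of \(W\).

\subsubsection*{Step \ref{step:interior}: finding a final interval free of reflection.}
Let \(K\) be the first \(n\) for which \(\min_i\hZ_{n,i}>2\eta_n\). Then \(\min_iZ_i(-\delta_K)>\eta_K\). So there is no reflection during \([-\delta_K,0]\), and
\begin{equation}\label{eq:free}
Z(0)\quad=\quad Z(-\delta_K)+\mu\delta_K+AW(\delta_K)\,.
\end{equation}

\subsubsection*{Step \ref{step:lattice}: the lattice.}
Let \(\chi_{k,i}\) and \(U_{k,i}\) be the variables in \eqref{eq:maxwell} which determine the increment of \(W_i\) over the block \([\delta_k/2,\delta_k]\). Draw them for \(k=K\), and put \(h_i=\sqrt{2\delta_K}\,\chi_{K,i}\). The increment is then \(h_iU_{K,i}-h_i/2\). Define \(y\) by
\[
y_i\quad=\quad(A^{-1}Z(0))_i-h_iU_{K,i}\,.
\]
Draw fresh independent Uniform\([0,1]\) variables \(V_1,\dots,V_d\). The vector to be returned is \(AY\), where
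\begin{equation}\label{eq:output}
Y_i\quad=\quad h_i\big(V_i+\lceil y_i/h_i-V_i\rceil\big)\,.
\end{equation}
Thus \(Y_i\) is the point of the lattice \(h_i(V_i+\mathbb Z)\) which lies in \([y_i,y_i+h_i)\).

\subsubsection*{Step \ref{step:round}: rounding.}
We cannot compute \(y\), but we need only the integers in \eqref{eq:output}. For \(n=K,K+1,\dots\), replace \(Z(0)\) by \(\hZ_n\) in the definition of \(y\). By \eqref{eq:close} this confines \(y_i/h_i-V_i\) to a known interval of length \(4\|A^{-1}\|\eta_n/h_i\). Stop at the first stage \(N\) at which none of these \(d\) intervals contains an integer, and return \(AY\).

\medskip
Lemma \ref{lem:stages} below shows that \(K\) and \(N\) are almost surely finite.

\begin{thm}\label{thm:exact}
The output of Algorithm \ref{alg:2} has the law of \(Z(0)\).
\end{thm}

\begin{proof}
Fix \(k\). Let \(\mathcal G_k\) be generated by all the variables used to construct \(W\), except for \(U_{k,1},\dots,U_{k,d}\). By Theorem \ref{thm:prune}, and because \(\Xi\) depends only on Exponential variables, the event \(\{K=k\}\) belongs to \(\mathcal G_k\). On this event \(h\) is \(\mathcal G_k\)-measurable, and by \eqref{eq:free} so is \(y\).

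Given \(\mathcal G_k\), on \(\{K=k\}\), the vector \(A^{-1}Z(0)\) is therefore uniformly distributed on the box \(\prod_i[y_i,y_i+h_i)\). The same is true of \(Y\), since \(V\) is independent of \(\mathcal G_k\). Summing over \(k\), we see that \(AY\) and \(Z(0)\) have the same law.
\end{proof}

\section{Assessment of run-time}\label{sec:runtime}

Let \(S_n\) be the number of operations which stage \(n\) would use, whether or not it is reached. We show that \(S_n\) grows more slowly than \(2^n\), while the probability of reaching stage \(n\) decays essentially as \(2^{-n}\).

\begin{lem}\label{lem:cost}
For every \(\beta\geq1\) we have \(\|S_n\|_\beta\leq C_\beta(d+n)^\gamma\,2^{(1-\kappa)n}\).
\end{lem}

\begin{proof}
The cost of a stage is at most a moderate multiple of the total number of cells considered. The number of cells at level \(m+1\) is at most four times the number kept at level \(m\). So it suffices to count kept cells.

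Fix an integer \(\xi\), and give \(T\) and \(\eps_m\) the deterministic values which they take when \(\Xi=\xi\). We bound the number of kept cells, on the event \(\{\Xi=\xi\}\), by random variables defined in terms of the unconditioned RBM with horizon \(T\). Put \(r=12\eps_m\) and \(h=4^{-m}\). Then \(r^2/h=144\eps_0^2\) is moderate. If \(m=0\) or \(r>1/2\), then the total number of cells of level \(m\) is moderate. So suppose that \(m\geq1\) and \(r\leq1/2\).

On \(\{\Xi=\xi\}\), the total local time on each face is at most the moderate quantity \(\Lambda=(T+1)\eps_0\). Fix \(i\), and let \(J_l\) be the number of level \(m\) grid times at which \(Z_i\leq r\) and \(L_i\) lies in band \(l\). By Lemma \ref{lem:local}, each such time is followed with probability at least \(p\) by a departure from the band within time \(r^2\). Hence
\[
\Prob{J_l>k(1+r^2/h)}\quad\leq\quad(1-p)^k\,,
\]
and the maximum \(J\) of \(J_l\) over \(l\leq\lceil\Lambda/r\rceil\) satisfies
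\[
\|J\|_\beta\quad\leq\quad C_\beta(1+r^2/h)\log(2+\Lambda/r)\,.
\]

Read \eqref{eq:kept} in forward time. It says that the left endpoint of a kept cell is counted by some \(J_l\), and that one of the bands \(l\) and \(l+1\) is either \(j\)-marked for some \(j\neq i\), or contains the final value of \(L_i\). So the number of cells kept for face \(i\) is at most
\[
2J\,\Big(1+\sum_{j\neq i}M_{ij}\Big)\,.
\]
Apply Theorem \ref{thm:switch} and the Cauchy--Schwarz inequality, noting that \(r^{\kappa-1}\leq2^{(1-\kappa)m}\), and sum over \(i\) and \(m\). We find that on \(\{\Xi=\xi\}\) the cost \(S_n\) is bounded by a variable whose \(L^{2\beta}\) norm is at most \(C_\beta(d+n+\xi)^\gamma2^{(1-\kappa)n}\). By H\"older's inequality,
\[
\|S_n\|_\beta\quad\leq\quad\sum_{\xi\geq1}C_\beta(d+n+\xi)^\gamma\,2^{(1-\kappa)n}\,\Prob{\Xi=\xi}^{1/(2\beta)}\,.
\]
The exponential tail of \(\Xi\) completes the proof.
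\end{proof}

In particular, Algorithm \ref{alg:1} by itself attains guaranteed accuracy \(\eps\) at a mean cost of order \(\eps^{-1+\kappa}\), up to logarithmic factors.

\begin{lem}\label{lem:stages}
We have \(\Prob{N>n}\leq C(d+n)^\gamma\,2^{-n}\), where \(N=\infty\) if the algorithm does not stop.
\end{lem}

\begin{proof}
Since \(\Prob{\Xi>n}\leq e^{-n}\), we may work on \(\{\Xi\leq n\}\). There \(\eta_k\leq\overline\eta\,2^{-k}\) for all \(k\leq n\), with a deterministic \(\overline\eta=C(d+n)^\gamma\). Let \(F_1\) be the sure event, and for \(2\leq k\leq n+1\) put
\[
F_k\quad=\quad\Big\{\min_iZ_i(-\delta_{k-1})\leq3\overline\eta\,2^{-(k-1)}\Big\}\,.
\]
Theorem \ref{thm:prune} shows that \(\{K\geq k,\ \Xi\leq n\}\subseteq F_k\), and Lemma \ref{lem:face} shows that \(\Prob{F_k}\leq Cd\,\overline\eta\,2^{-k}\). Taking \(k=n+1\) deals with the event \(\{K>n\}\).

Now suppose that \(K=k\leq n\). Given \(W\) and the variables used to construct it, the probability that the \(i^\text{th}\) interval in Step \ref{step:round} contains an integer at stage \(n\) is at most its length. That length is at most \(Cd\,\overline\eta\,2^{k-n}/\chi_{k,i}\). The event \(F_k\) depends only on the increments of \(W\) beyond \(\delta_{k-1}\), so it is independent of \(\chi_{k,i}\). Also \(\Expect{1/\chi_{k,i}}\) is a finite absolute constant. Therefore
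\[
\Prob{K=k,\ N>n,\ \Xi\leq n}\quad\leq\quad Cd^2\,\overline\eta\,2^{k-n}\,\Prob{F_k}\quad\leq\quad Cd^3\,\overline\eta^{\,2}\,2^{-n}\,.
\]
Sum over \(k\leq n\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:stages} the algorithm stops, and by Theorem \ref{thm:exact} its output has the required law. The initial matrix computations and the drawing of \(\Xi\) have mean cost at most \(Cd^\gamma\). The tests made after each stage can be included in \(S_n\). Apply H\"older's inequality with \(\beta=2/\kappa\), and then Lemmas \ref{lem:cost} and \ref{lem:stages}:
\[
\Expect{\sum_{n=1}^NS_n}\;\leq\;\sum_{n\geq1}\|S_n\|_\beta\,\Prob{N\geq n}^{1-\kappa/2}\;\leq\; C\sum_{n\geq1}(d+n)^\gamma\,2^{-\kappa n/2}\;\leq\; Cd^\gamma\,.
\]
The last step uses the fact that \(\kappa\) depends only on \(\Gamma\).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that reflected Brownian motion of generalized Harrison--Reiman type can be simulated exactly, both in equilibrium and at a fixed time, with finite mean run-time. Under bounds on the parameters the mean is polynomial in the dimension. Neither coalescence nor monotonicity is needed. What matters is that the state can be approximated at a cost which grows more slowly than the reciprocal of the error, and Theorem \ref{thm:switch} supplies this margin. The algorithm does not need to know the value of \(\kappa\).

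We have not implemented the method, and the constants in our bounds are conservative. Four questions remain.
\begin{enumerate}
\item The exponent \(\kappa\) comes from a Cameron--Martin estimate, and our lower bound for it is exponentially small in a power of \(\Gamma\). Is the mean run-time in fact polynomial in \(\Gamma\) as well as in \(d\)?
\item Algorithm \ref{alg:1} retains every possible switch, although the influence of a switch on the present state decays geometrically with the number of later tours of the faces. Can this be exploited so as to give a run-time with moments of all orders?
\item Multiclass networks can lead to completely-\(\mathcal S\) reflection matrices outside our class. For these \eqref{eq:skorokhod} need not determine a unique path, and a different construction would be required.
\item Can the same method of pruning be applied to reflected diffusions with state-dependent coefficients, or to networks driven by L\'evy processes of unbounded variation?
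\end{enumerate}

\end{document}
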